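# Winding numbers of the gauge-invariant gauge field in two-color QCD beyond spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the winding number $Q$ of the gauge-invariant, transverse SU(2) gauge field without assuming spherical symmetry. For an arbitrary short-range gauge field, we prove that every transverse representative of order $1/r$ has $2Q\in\mathbb Z$. We then show that this restriction is sharp. Every short-range azimuthal Abelian field with axial and mirror symmetry, of any strength, has transverse representatives with $Q=k/2$ for every integer $k$, and a continuum of them for each $k\ne0$. This includes the zero field. Smooth Coulomb-gauge vacua therefore exist with every winding number in $\frac12\mathbb Z$, whereas the spherical ansatz gives only $0$ and $\pm\frac12$.

## I. Introduction

Haller, Chen and Choi [1] examined number-valued realizations of the gauge-invariant gauge field of two-color QCD,
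$$
A^\gamma_{{\sf GI}\,j}\frac{\tau^\gamma}{2}=VA^\gamma_j\frac{\tau^\gamma}{2}V^{-1}+\frac ig V\partial_jV^{-1},\qquad \partial_jA^\gamma_{{\sf GI}\,j}=0 . \tag{1.1}
$$
The SU(2)-valued function $V$ is built from their resolvent field. We take Eq. (1.1) as its defining equation, so that $A_{\sf GI}$ is a Coulomb-gauge representative, or Gribov copy, of $A$.

With $A$ and $V$ spherically symmetric, Eq. (1.1) describes a driven, damped pendulum. Ref. [1] proves that bounded solutions exist, and that $2Q\in\mathbb Z$ when $A$ decays faster than $1/r$. It also asks how many values of $Q$ one field can support, and finds three in each of its numerical examples.

For $A=0$ the pendulum gives only $Q=0,\pm\frac12$, the familiar Coulomb-gauge vacua [2–4]. Holdom's later numerical study of spherical copies of finite norm found finite ranges of winding numbers [5]. Henyey [6] constructed axially symmetric copies of specially chosen Abelian fields, with winding number zero.

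We prove two results, stated precisely in Section III.

* The rule $2Q\in\mathbb Z$ requires no symmetry of $A$ or of $V$.
* For every field in an infinite-dimensional class of Henyey's type, which contains $A=0$, the set of winding numbers is exactly $\frac12\mathbb Z$.

The first result applies standard tools from the theory of harmonic maps. The second is the main one.

The closest mathematical work is that of Fu, Hong and Wang [7] and of Zhang [8], who construct harmonic self-maps of round spheres in every degree by min–max methods. They use the same equivariant ansatz and sign conditions as we do, obtain estimates from the signs, and identify the same tangent cones. On $S^3$, the Jacobians in Ref. [7] concentrate at two points, each carrying half the degree, which suggests the case $A=0$ of our result. Their theorems concern a compact domain with no gauge field. We solve the problem on all of $\mathbb R^3$, in a prescribed gauge field and with a prescribed core size. Our proof uses a fixed-point index and does not rely on their results.

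## II. Configurations of the Gauge-Invariant Field

The matrices $\mathbf e_\gamma=-i\tau^\gamma$ multiply like the quaternion units. We write $V=u_0+u_\gamma\mathbf e_\gamma$ and identify $V$ with the unit vector $u=(u_0,\dots,u_3)\in S^3$. Norms are Euclidean in these components. We use cylindrical coordinates $(\rho,\varphi,z)$, set $r=|x|$, and write $B_R$ for the ball $r<R$.

Put $a_j=\frac g2A_j^\gamma\mathbf e_\gamma$ and $D_jV=\partial_jV-Va_j$. The gauge-invariant field is then
$$
a^V_j=Va_jV^{-1}+V\partial_jV^{-1}=-(D_jV)V^{-1}.
$$
Since $\partial_ja_j^V=-(D_jD_jV+|DV|^2V)V^{-1}$, transversality is equivalent to
$$
D_jD_jV+|DV|^2V=0. \tag{2.1}
$$

We call $a$ *short-range* if it is smooth and, for some $0<\sigma<1$,
$$
|a|+(1+r)|\nabla a|\le C(1+r)^{-1-\sigma}. \tag{2.2}
$$
We call $V$ *admissible* if it is smooth, solves Eq. (2.1), and satisfies $|a^V|\le C/(1+r)$. This is the decay of the pendulum solutions in Ref. [1].

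Expanding Eq. (2.1) gives
$$
\Delta V+|\nabla V|^2V=2(\partial_jV)a_j+V\partial_ja_j+\big(|a|^2+|\nabla V|^2-|DV|^2\big)V .
$$
An admissible $V$ for a short-range field therefore satisfies, for some constant $K$,
$$
r|\nabla u|\le K,\qquad \big|\Delta u+|\nabla u|^2u\big|\le Kr^{-2-\sigma}. \tag{2.3}
$$

For the existence result we consider the transverse Abelian fields
$$
a_j=\alpha_j\mathbf e_3,\qquad \alpha=p\,(-x_2,x_1,0). \tag{2.4}
$$
Here $p$ is any smooth function on $\mathbb R^3$ that depends only on $\rho$ and $|z|$ and obeys $|p|+(1+r)|\nabla p|\le C(1+r)^{-2-\sigma}$. No sign or smallness condition is imposed.

Set $\eta=u_0+iu_3$ and $\xi=u_1+iu_2$. Then $D$ acts on $\eta$ as $\nabla-i\alpha$ and on $\xi$ as $\nabla+i\alpha$. For an integer $k\neq0$ we make the ansatz
$$
\xi=w(\rho,z)e^{ik\varphi},\qquad u_0=u_0(\rho,z),\qquad u_3=u_3(\rho,z), \tag{2.5}
$$
where $w$ is real, $w$ and $u_0$ are even in $z$, and $u_3$ is odd in $z$.

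With $q=-2kp$, the relations $\nabla\cdot\alpha=0$ and $\alpha\cdot\nabla=p\,\partial_\varphi$ give
$$
(\nabla-i\alpha)^2\eta=(\Delta-|\alpha|^2)\eta,\qquad (\nabla+i\alpha)^2\xi=(\Delta+q-|\alpha|^2)\xi,
$$
$$
|DV|^2=|\nabla u|^2+|\alpha|^2-q|\xi|^2 .
$$
The terms in $|\alpha|^2$ cancel from Eq. (2.1). With $Pu=(0,u_1,u_2,0)$, that equation becomes
$$
-\Delta u=\big(|\nabla u|^2-q|Pu|^2\big)u+qPu . \tag{2.6}
$$

For $k\ge1$, the limit at infinity will be the map $\phi_k:S^2\to S^3$ given, in terms of the polar angle $\theta$, by
$$
u_0=0,\qquad \xi=\sin\Theta\,e^{ik\varphi},\qquad u_3=\cos\Theta,\qquad \tan\frac\Theta2=\tan^k\frac\theta2 . \tag{2.7}
$$
In stereographic coordinates this is $\zeta\mapsto\zeta^k$. It has degree $k$ onto the sphere $u_0=0$, and $\int_{S^2}|\nabla\phi_k|^2=8\pi k$.

## III. Topology of the Gauge-Invariant Field

Let $\Omega$ be the volume form of $S^3$, normalized to total volume one. We define
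$$
Q_R=\int_{B_R}u^*\Omega=\frac1{2\pi^2}\int_{B_R}\det(u,\partial_1u,\partial_2u,\partial_3u)\,dx,\qquad Q=\lim_{R\to\infty}Q_R .
$$
For $V=\exp(-iN(r)\,\hat x\cdot\tau/2)$ this gives $Q=[N-\sin N]_{r=0}^{\infty}/2\pi$, as in Ref. [1].

**Result A (quantization).** *Let $a$ be any short-range field and $V$ any admissible transformation. Then $Q$ exists, and there is an integer $d\ge0$ such that*
$$
\lim_{R\to\infty}\frac1R\int_{B_R}|a^V|^2=8\pi d,\qquad Q\in\frac d2+\mathbb Z . \tag{3.1}
$$

**Result B (all values occur).** *Let $a$ have the form (2.4). For every integer $k\ne0$ there is a continuum of distinct fields $a^V$, with $V$ admissible, for which $Q=k/2$ and $d=|k|$. The set of winding numbers of $a$ is exactly $\frac12\mathbb Z$.*

We deduce these from Theorems 1 and 2 of the Appendix.

For $\nu\in S^3$, orient the great sphere $\Sigma_\nu=S^3\cap\nu^\perp$ as the boundary of the hemisphere centered at $\nu$. Let $\varpi$ be its area form, normalized to total area one and pulled back along meridians. Let $\chi$ be the distance from $\nu$. The form
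$$
\beta_\nu=\frac{2\chi-\sin2\chi}{2\pi}\,\varpi
$$
is smooth away from $-\nu$, satisfies $d\beta_\nu=\Omega$ there, and restricts to $\varpi/2$ on $\Sigma_\nu$. If $u$ omits $-\nu$ on $\partial B_R$, then
$$
Q_R=\int_{\partial B_R}u^*\beta_\nu+\deg(u,B_R,-\nu), \tag{3.2}
$$
where the last term is the Brouwer degree. To see this, cut $\beta_\nu$ off in a small neighborhood of $-\nu$, obtaining a smooth form $\tilde\beta$. Then $\Omega-d\tilde\beta$ has integral one and is supported near $-\nu$, so its pullback integrates to the degree. Stokes' theorem gives the boundary term.

**Proof of Result A.** By Eq. (2.3), Theorem 1 applies. Since $|a^V|^2-|\nabla u|^2=O(r^{-2-\sigma})$, it gives the first relation in Eq. (3.1).

By the same theorem, every sequence of radii tending to infinity has a subsequence along which $u(R\,\cdot)$ converges in $C^1(S^2)$ to a map of degree $\pm d$ into some $\Sigma_\nu$. Along this subsequence the boundary integral in Eq. (3.2) tends to $\pm d/2$. Hence the distance from $Q_R$ to the discrete set $\frac d2+\mathbb Z$ tends to zero as $R\to\infty$. Since $Q_R$ is continuous in $R$, it converges to a point of that set. ∎

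**Proof of Result B.** For $k\ge1$, Theorem 2 with $q=-2kp$ gives an admissible $V$ for every sufficiently large $L$. This $V$ omits $-1$, so the degree in Eq. (3.2) vanishes for $\nu=1$. Since $u(R\,\cdot)\to\phi_k$,
$$
Q=\int_{S^2}\phi_k^*\beta_1=\frac k2,\qquad d=k .
$$

For $k<0$, apply Theorem 2 with the integer $|k|$ and the potential $q=-2kp$, and then replace $u_2$ by $-u_2$. This preserves Eq. (2.6), produces the angular dependence $e^{ik\varphi}$, and reverses the sign of $Q$.

If $a^V=a^{V'}$, then $S=V^{-1}V'$ solves $\partial_jS=Sa_j-a_jS$. Our solutions have $V(0)=V'(0)=1$, so $S\equiv1$. By Theorem 2(b), different values of $L$ therefore give different fields.

Finally, $V=1$ gives $Q=0$, and Result A excludes values outside $\frac12\mathbb Z$. ∎

Because these solutions omit $-1$, they can be written as $V=\exp(-ig\overline{\mathcal Y}^\gamma\tau^\gamma/2)$ with $\overline{\mathcal Y}$ smooth and bounded. This is the form that $V$ takes in Ref. [1] when $A$ is transverse.

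## IV. Illustrative Examples

### A. The vacuum

For $p=0$, Eq. (2.1) is the harmonic map equation from $\mathbb R^3$ to $S^3$. Result B gives smooth transverse pure-gauge fields $V\partial_jV^{-1}=O(1/r)$ with every winding number in $\frac12\mathbb Z$. Spherically symmetric solutions have $d\le1$, so those with $|k|\ge2$ lie outside the pendulum ansatz.

### B. A magnetic dipole

The choice $p=\mu(1+r^2)^{-3/2}$ describes a smooth color-magnetic dipole. For every real $\mu$, this one field supports all winding numbers in $\frac12\mathbb Z$.

### C. Gauge fields with winding number $\ell$

Let $W$ be a smooth gauge transformation of degree $\ell$ that equals $1$ outside a ball. If $a$ is short-range, so is $a^W$, and Result A gives $2Q\in\mathbb Z$ for every $\ell$.

Ref. [1] obtains other values of $Q$ for the fields it labels by $\ell\ne0$. Those fields have the tail $A_j^\gamma\simeq2\pi\ell(\delta_{j\gamma}-\hat x_j\hat x_\gamma)/gr$, whose field strength is of order $r^{-2}$. The departure from $\frac12\mathbb Z$ is thus due to this long-range tail. A large gauge transformation of a short-range field cannot produce it.

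### D. Comments

By Eq. (3.1), the new solutions have infinite $L^2$ norm, as Gribov's vacua with $Q=\pm\frac12$ do. They do not conflict with results restricted to finite norm. We have not shown that a short-range field outside the class (2.4) supports every value in $\frac12\mathbb Z$.

## Appendix

We use the maximum principles and the interior and boundary estimates of Ref. [9], together with two published results.

**(i) Harmonic two-spheres [10].** A harmonic map $\phi:S^2\to S^3$ takes values in a great two-sphere. As a map into that sphere it is holomorphic or antiholomorphic, and $\int_{S^2}|\nabla\phi|^2=8\pi|\deg\phi|$.

**(ii) The fixed-point index [11].** Let $\mathcal K$ be a closed convex subset of a Banach space, and let $\mathcal O\subset\mathcal K$ be bounded and relatively open. A compact map $\overline{\mathcal O}\to\mathcal K$ with no fixed point on the relative boundary has an integer index, with these properties:

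* It is invariant under compact homotopies with no boundary fixed points.
* It is unchanged if $\mathcal O$ is replaced by an open subset containing all the fixed points.
* It equals $1$ for a constant map into $\mathcal O$, and $0$ if there is no fixed point.

Throughout, $e(\lambda)=\lambda^{-1}\int_{B_\lambda}|\nabla u|^2$.

**Theorem 1.** *Let $u:\mathbb R^3\to S^3$ be smooth and satisfy Eq. (2.3). Then $e(R)\to8\pi d$ for an integer $d\ge0$. Every sequence $R_n\to\infty$ has a subsequence along which $u(R_n\,\cdot)$ converges in $C^1(S^2)$ to a harmonic map into a great two-sphere, of degree $\pm d$.*

**Theorem 2.** *Let $k\ge1$. Let $q$ be smooth, depend only on $\rho$ and $|z|$, and satisfy $|q|\le C(1+r)^{-2-\sigma}$. There are constants $C_1$ and $L_0$ such that, for every $L\ge L_0$, Eq. (2.6) has a smooth solution $u:\mathbb R^3\to S^3$ of the form (2.5) with the following properties:*

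*(a) $(1+r)|\nabla u|\le C_1$;*

*(b) $u(0)=1$, $u_0>0$ in $B_L$, and $u_0$ vanishes somewhere on $\partial B_L$;*

*(c) $u(R\,\cdot)\to\phi_k$ in $C^1(S^2)$ as $R\to\infty$;*

*(d) $u$ never takes the value $-1$.*

**Remark 1.** The length $L$ plays the role of the free initial datum of the pendulum. Fixing it prevents the solution from becoming trivial when the volume tends to infinity.

**Remark 2.** The proof of Theorem 1 adapts the monotonicity formula [12]. Steps 2 and 3 below adapt the stability method for sphere-valued maps [13]; see also Refs. [7,8]. The uniqueness for constant boundary data used in Step 5 is classical [14].

### Proof of Theorem 1

Put $f=\Delta u+|\nabla u|^2u$. Since $u\cdot\partial_ru=0$,
$$
\partial_j\big(x_j|\nabla u|^2-2r\,\partial_ru\cdot\partial_ju\big)=|\nabla u|^2-2r\,\partial_ru\cdot f .
$$
Integrating over $B_\lambda$ and using Eq. (2.3) gives
$$
e(\lambda)=\int_{\partial B_\lambda}\big(|\nabla_Tu|^2-|\partial_ru|^2\big)+O(\lambda^{-\sigma}), \tag{A1}
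$$
where $\nabla_T$ is the tangential gradient. Since $\lambda e'=\int_{\partial B_\lambda}|\nabla u|^2-e$, we also have
$$
e'(\lambda)=\frac2\lambda\int_{\partial B_\lambda}|\partial_ru|^2+O(\lambda^{-1-\sigma}). \tag{A2}
$$
The implied constants depend only on $K$ and $\sigma$, and the errors vanish when $f=0$. Both formulas also hold for maps defined on $\overline B_R$, with $\lambda\le R$.

We have $0\le e\le4\pi K^2$. By Eq. (A2), $e$ therefore has a limit at infinity, and
$$
\int_{r>1}r^{-1}|\partial_ru|^2\,dx<\infty. \tag{A3}
$$

The maps $u(R_nx)$ have uniformly bounded gradients and Laplacians on compact subsets of $\mathbb R^3\setminus\{0\}$. By elliptic estimates, a subsequence converges there in $C^1$. The rescaled $f$ tends to zero, so the limit is a $C^1$ weakly harmonic map and hence is smooth.

The integrand in Eq. (A3) is scale invariant, so the limit is independent of $r$. It is thus a harmonic map $\phi:S^2\to S^3$. Dominated convergence, with majorant $K^2/r^2$ on $B_1$, gives $e(R_n)\to\int_{S^2}|\nabla\phi|^2$. The theorem now follows from (i). ∎

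### Proof of Theorem 2

**Step 1. A family of problems on a ball.** For $2\le R<\infty$, let $\mathcal K_R$ consist of the maps in $C^1(\overline B_R;\mathbb R^4)$ of the form (2.5) with
$$
w\ge0,\qquad zu_3\ge0 .
$$
This set is closed and convex. For $0\le s\le1$ and $0\le t\le\pi$, consider
$$
-\Delta u=\Lambda_su+sqPu,\qquad \Lambda_s=\frac{|\nabla u|^2-sq|Pu|^2}{|u|^2}, \tag{A4}
$$
$$
u(R\omega)=\cos t+\sin t\,\phi_k(\omega)\qquad(\omega\in S^2). \tag{A5}
$$
By a *solution* we mean a nowhere vanishing weak solution in $\mathcal K_R$. It is smooth up to the boundary by elliptic regularity. Equation (A4) gives $\Delta|u|^2=0$, so $|u|=1$. At the origin the symmetries force $u=\pm1$.

Suppose that $0<t<\pi$ and that $u_0\ge0$ on $B_1$. Each of the following nonnegative functions solves a linear equation $-\Delta h=\mathcal Wh$, with $\mathcal W\ge|\nabla u|^2-|q|$, on the indicated region $G$:

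* $h=u_0$ on $B_1$;
* $h=\pm u_3$ on $B_R\cap\{\pm z>0\}$;
* $h=\operatorname{Re}(e^{-ik\varphi_0}\xi)$ on $B_R\cap\{\rho>0,\ |\varphi-\varphi_0|<\pi/2k\}$, for any $\varphi_0$.

None vanishes identically, by the value at the origin and by Eq. (A5). Each is therefore positive, by the strong maximum principle. Multiplying its equation by $\psi^2/h$ and integrating gives
$$
\int\big(|\nabla u|^2-|q|\big)\psi^2\le\int|\nabla\psi|^2,\qquad\psi\in C_c^\infty(G). \tag{A6}
$$

Put $\kappa=\frac15\sin(\pi/2k)$. For every $x\in\overline B_R$, the part of $B_R$ within distance $\kappa(1+|x|)$ of $x$ lies in one of these regions. If $|x|\le\frac12$, use $B_1$. Otherwise $\max(\rho,|z|)\ge(1+|x|)/5$, and a half-ball or a sector serves.

**Step 2. A Liouville lemma.** *Let $H$ be $\mathbb R^3$ or a half-space. Let $v:\overline H\to S^3$ be a smooth harmonic map that is constant on $\partial H$. If*
$$
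\int_H|\nabla v|^2\psi^2\le\int_H|\nabla\psi|^2\qquad\text{for all }\psi\in C_c^\infty(H), \tag{A7}
$$
*then $v$ is constant.*

Choose coordinates $y$ in which $\partial H$, if present, is a level set of $y_3$. Let $Y=\partial_jv$ with $j=1$ or $2$. Then $Y=0$ on $\partial H$ and $Y\cdot v=0$. Differentiating the harmonic map equation gives $-Y\cdot\Delta Y=|\nabla v|^2|Y|^2$. Hence, for $\psi\in C_c^\infty(\mathbb R^3)$,
$$
\int_H|\nabla(\psi Y)|^2=\int_H|\nabla v|^2|Y|^2\psi^2+\int_H|Y|^2|\nabla\psi|^2 .
$$
The function $\psi|Y|$ is Lipschitz, has compact support and vanishes on $\partial H$. By approximation it can be used in Eq. (A7). Subtracting that inequality from the last identity gives
$$
\int_H\psi^2\big(|\nabla Y|^2-\big|\nabla|Y|\big|^2\big)\le\int_H|Y|^2|\nabla\psi|^2 .
$$
Where $Y\ne0$, the vectors $v$ and $Y/|Y|$ are orthonormal. Therefore, almost everywhere,
$$
|\nabla Y|^2-\big|\nabla|Y|\big|^2\ge(v\cdot\partial_jY)^2=|Y|^4 .
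$$
Replacing $\psi$ by $\psi^2$ and applying the Cauchy–Schwarz inequality, we obtain
$$
\int_H\psi^4|Y|^4\le16\int_H|\nabla\psi|^4 .
$$
For a cutoff at radius $\lambda$, the right side is $O(1/\lambda)$. Thus $Y=0$.

It follows that $v$ depends only on $y_3$, and the equation then makes $|\nabla v|$ constant. Since $H$ contains arbitrarily large balls, Eq. (A7) forces this constant to be zero.

**Step 3. A uniform gradient bound.** *There is a constant $C_1$, depending only on $k$ and $q$, such that every solution with $0<t<\pi$ and $u_0\ge0$ on $B_1$ satisfies*
$$
(1+r)|\nabla u|\le C_1\quad\text{on }\overline B_R. \tag{A8}
$$

Otherwise there are such solutions $u^{(n)}$, on balls $B_{R_n}$, for which the maximum $N_n$ of the left side tends to infinity. Let it be attained at $x_n$, and set
$$
m_n=|\nabla u^{(n)}(x_n)|,\qquad v_n(y)=u^{(n)}(x_n+y/m_n).
$$
Then $|\nabla v_n(0)|=1$. On the part of the domain where $|y|\le\kappa N_n$, we have $1+|x|\ge(1-\kappa)(1+|x_n|)$. There $|\nabla v_n|\le2$, and the rescaled potential $q/m_n^2$ is $O(N_n^{-2})$.

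The domain of $v_n$ is a ball of radius $m_nR_n\ge N_n/2$. Along a subsequence these balls converge to $\mathbb R^3$ or to a half-space; call the limit $H$. By Eq. (A5), the tangential derivatives of the rescaled boundary data, of each order, tend to zero uniformly.

Interior and boundary $W^{2,4}$ estimates now give a subsequence that converges locally in $C^1$, up to the boundary after flattening it. The limit $v$ is a harmonic map on $\overline H$. It is constant on $\partial H$, is smooth by elliptic regularity, and has $|\nabla v(0)|=1$.

By the last paragraph of Step 1, inequality (A6) passes to the limit and gives Eq. (A7). This contradicts Step 2.

**Step 4. Solutions of low energy.** *There is $L_0\ge2$, depending only on $k$ and $q$, with the following property. Let $L_0\le L<R\le\infty$. Let $u:\overline B_R\to S^3$ have the form (2.5), satisfy Eqs. (A4) and (A8), and have $u_0\ge0$ on $\overline B_L$. Assume either that*

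* *$R<\infty$ and Eq. (A5) holds with $\min(t,\pi-t)\le1/R$; or that*
* *$R=\infty$ and $e(\lambda)\to0$ as $\lambda\to\infty$.*

*Then $u_0>0$ everywhere.*

Equations (A4) and (A8) imply Eq. (2.3), with $K$ depending only on $k$ and $q$. In the first case, Eq. (A1) gives
$$
e(R)\le8\pi k\sin^2t+CR^{-\sigma}\le C'R^{-\sigma}.
$$
In both cases, integrating Eq. (A2) from $\lambda$ to $R$ then yields $e(\lambda)\le C\lambda^{-\sigma}$, with a uniform constant.

On the shell $\frac12\le|x|\le1$, the map $u(\lambda x)$ has gradient at most $2C_1$ and Dirichlet integral at most $e(\lambda)$. Its gradient therefore has $L^4$ norm at most $C\lambda^{-\sigma/4}$. By Morrey's inequality, the oscillation of $u$ on $\partial B_\lambda$ is at most $C\lambda^{-\sigma/4}$.

Now $\xi$ vanishes at the poles of $\partial B_\lambda$, and $u_3$ vanishes on its equator. Hence $|u_0|\ge\frac12$ for all $r\ge L_0$, if $L_0$ is large enough.

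Since $u_0\ge0$ on $\partial B_L$, continuity gives $u_0\ge\frac12$ for all $r\ge L$. The strong maximum principle gives $u_0>0$ in $B_L$.

**Step 5. The index argument.** *For $L_0\le L<R<\infty$ there is a solution with $s=1$, some $t\in(0,\pi)$, and*
$$
\min_{\overline B_L}u_0=0 . \tag{A9}
$$

Let $\mathcal O$ be the bounded, relatively open subset of $\mathcal K_R$ defined by
$$
\tfrac12<|u|<2\ \text{ and }\ |\nabla u|<C_1+1\ \text{ on }\overline B_R,\qquad u_0>0\ \text{ on }\overline B_L .
$$
Put $c=2\sup|q|$. For $u\in\overline{\mathcal O}$, let $T_{s,t}(u)$ be the solution $\tilde u$ of the linear problem
$$
(-\Delta+sc)\tilde u=(\Lambda_s[u]+sc)u+sqPu
$$
with the boundary values (A5). By $W^{2,4}$ estimates, $T$ is continuous in $(s,t,u)$ and has relatively compact range in $C^1$.

By uniqueness for the linear problem, $\tilde u$ has the symmetries (2.5). Both $\Lambda_s+sc$ and $\Lambda_s+sc+sq$ are nonnegative. The weak maximum principle therefore gives $\tilde u_3\ge0$ on the upper half-ball. It also gives $\tilde u_1=\tilde w\cos k\varphi\ge0$ on the sector $|\varphi|<\pi/2k$, on whose flat faces $\tilde u_1$ vanishes. Thus $T_{s,t}$ maps into $\mathcal K_R$, and its fixed points are solutions.

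Move $(s,t)$ along the straight segment from $(0,0)$ to $(1,1/R)$, and then along the segment from there to $(1,\pi-1/R)$.

At $(0,0)$, a fixed point is a harmonic map with constant boundary values. Equation (A1), which now has no error term, gives $e(R)\le0$. The only fixed point is therefore $u\equiv1$, which lies in $\mathcal O$. Moreover,
$$
\|T_{0,0}(u)-1\|_{C^1}\le C_R\|u-1\|_{C^1}^2 .
$$
On a small neighborhood of $1$ in $\mathcal K_R$, the straight-line homotopy from $T_{0,0}$ to the constant map $1$ thus has no other fixed point. The index on $\mathcal O$ is $1$.

Everywhere else on the path, $0<t<\pi$. A fixed point in $\overline{\mathcal O}$ then has $|u|=1$ and, by Step 3, $|\nabla u|\le C_1$. It can lie on the relative boundary of $\mathcal O$ only if Eq. (A9) holds. Step 4 excludes this on the first segment.

At the endpoint $(1,\pi-1/R)$, Step 4 would give $u_0>0$ on $\overline B_R$, whereas $u_0=\cos t<0$ on $\partial B_R$. There is thus no fixed point in $\overline{\mathcal O}$, and the index is $0$.

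The index has changed, so a fixed point satisfying Eq. (A9) occurs on the second segment.

**Step 6. The limit $R\to\infty$.** Fix $L\ge L_0$. By Eq. (A8) and interior estimates, a sequence of the solutions from Step 5, with $R\to\infty$, converges smoothly on compact sets. The limit $u$ solves Eq. (2.6) on $\mathbb R^3$. It retains the form (2.5), the sign conditions, and Eqs. (A8) and (A9).

This proves (a). Since $u(0)=\pm1$ and $u_0(0)\ge0$, we have $u(0)=1$. The strong maximum principle and Eq. (A9) then give (b).

Theorem 1 applies to $u$. If $d=0$, Step 4 would give $u_0>0$ everywhere, contrary to Eq. (A9). Hence $d\ge1$.

**Step 7. The limit at infinity.** Let $\phi$ be any subsequential limit furnished by Theorem 1. It inherits the symmetries and sign conditions of $u$. Since $d\ge1$, it maps onto a great sphere $\Sigma_\nu$.

This sphere is invariant under rotations of $\xi$ and under $u_3\mapsto-u_3$. Therefore $\nu=\pm1$ or $\nu=\pm\mathbf e_3$. In the latter case $\phi$ has no $\mathbf e_3$ component. It is then even under $z\mapsto-z$ and has degree zero, which is impossible. So $\phi$ takes values in the sphere $u_0=0$.

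Use the stereographic coordinates $\zeta=\tan(\theta/2)e^{i\varphi}$ on the domain and $F=\xi/(1+u_3)$ on the target. By (i), $F$ is a rational function of $\zeta$ or of $\bar\zeta$. Equivariance leaves only
$$
F=b\zeta^k\qquad\text{or}\qquad F=b\bar\zeta^{-k},\qquad b\ne0 .
$$
The condition $u_3\ge0$ on the upper hemisphere means $|F|\le1$ for $|\zeta|\le1$, which excludes the second form. The vanishing of $u_3$ on the equator gives $|b|=1$, and $w\ge0$ gives $b=1$.

Every subsequential limit is therefore $\phi_k$, which proves (c).

By (c), neither $w$ nor $u_3$ vanishes identically. The strong maximum principle gives $w>0$ off the axis and $u_3\ne0$ off the plane $z=0$. Thus $u$ can equal $\pm1$ only at the origin, where it equals $1$. This proves (d) and completes the proof. ∎
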